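\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\cg}{\mathbb G}
\newcommand{\X}{\mathbf X}
\newcommand{\dy}{2^{\mathbb Z}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\subjclass[2020]{Primary 26D10, 31B10; Secondary 46E35, 35R03}
\keywords{Poincar\'e inequalities, Carnot groups, multilinear fractional
integrals, Carleson measures}

\title[A short proof of multilinear Poincar\'e inequalities]
{A short proof of the higher-order multilinear Poincar\'e inequality
in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weighted higher-order multilinear Poincar\'e inequality of Moen and Naibo
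is given a short, self-contained proof that uses neither dyadic cubes nor
sparse families. The accompanying Sobolev inequalities and Leibniz-type rule
are recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth function $h$ on a Euclidean ball $B\subset\rn$, with mean value
$h_B$, one has
\begin{equation}\label{classical}
|h(x)-h_B|\lesssim\int_B\frac{|\nabla h(y)|}{|x-y|^{n-1}}\,dy,\qquad x\in B.
\end{equation}
Every weighted bound for the fractional integral therefore produces a weighted
Poincar\'e inequality. Maldonado, Moen and Naibo \cite{MMN} carried this scheme
over to products of functions, and Moen and Naibo \cite{MN} extended it to
derivatives of higher order in Carnot groups. A typical case of the main
theorem of \cite{MN} is
\begin{multline*}
\inf_{\deg P<2}\|fg-P\|_{L^q(B)}\lesssim
\|\nabla^2f\|_{L^{p_1}(B)}\|g\|_{L^{p_2}(B)}\\
+\|\nabla f\|_{L^{p_1}(B)}\|\nabla g\|_{L^{p_2}(B)}
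+\|f\|_{L^{p_1}(B)}\|\nabla^2g\|_{L^{p_2}(B)},
\end{multline*}
where $1<p_1,p_2<\infty$ and $\frac1q=\frac1{p_1}+\frac1{p_2}-\frac2n>0$. The
sum $\frac1{p_1}+\frac1{p_2}$ may exceed $1$, which puts the estimate beyond
the linear theory.

The proof in \cite{MN} rests on two substantial theorems. The first is the
two-weight bound of \cite{MMN} for multilinear potentials on spaces of
homogeneous type, which continues \cite{SW,P,M}. It is proved by discretizing
with Christ's dyadic cubes, selecting stopping cubes for a multilinear maximal
function, showing that they form a sparse family, and summing over the
remaining cubes. Recent Euclidean treatments such as \cite{CU,HKST,Ha} are
brief once a sparse bound is available, but depend on constructions of the same
kind. The second is the higher-order version of \eqref{classical} due to Lu and
Wheeden \cite{LW00,LW04}, which is built on higher-order Poincar\'e
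inequalities and on estimates for approximating polynomials.

The purpose of this note is to prove the theorem of Moen and Naibo, for all its
exponents and weights, without these tools. Two observations take their place.

First, the quantity that the hypothesis on the weights requires to be bounded
is, after taking a power, already the density of a Carleson measure on the set
of \emph{all} balls. This follows from H\"older's inequality with a small
exponent (Lemma~\ref{packing}). There is then no sparse family to extract, and
one computation covers $q\le1$ and $q>1$, as well as $p=q$ and $p<q$.

Second, a single polynomial suffices for the representation formula. Once it
has been subtracted, each additional derivative is gained by reversing the
order of two sums along one chain of balls (Proposition~\ref{rep}). No
Poincar\'e inequality is assumed and no polynomial has to be estimated.

Besides the basic structure of Carnot groups, the proof of the main theorem
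quotes only the Vitali covering lemma and the Hardy--Littlewood maximal theorem.

Several ingredients are known, and are proved here for completeness. The
two-step plan and the use of a product group come from \cite{MMN,MN}.
Lemma~\ref{embedding} is the Carleson--Duren embedding \cite{D}, with the
maximal function proof going back to H\"ormander \cite{Ho}. Splitting off the
weights by H\"older's inequality is standard \cite{P,M}, and Carleson-type
inequalities for such weights appear in \cite{SW}; see also \cite{T}. These are
the closest antecedents of Lemma~\ref{packing} that we know of. The polynomial
of Lemma~\ref{poly} is that of Lu \cite{L}, based on Folland and Stein
\cite{FS}. The translation argument for \eqref{weakP} is due to Varopoulos
\cite{V}, and chains of balls are used for representation formulas in
\cite{FLW,HK,LW00}.

Section~\ref{sec:results} fixes the notation and states the theorems,
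Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:leib} records
the consequence for Campanato--Morrey spaces.

\section{Main results}\label{sec:results}

\subsection{Carnot groups}

Let $\cg=(\rn,\diamond,\delta_\lambda)$ be a Carnot group of homogeneous
dimension $Q$, let $\X=\{X_1,\dots,X_{n_1}\}$ be a system of generators, and
let $d$ be the corresponding Carnot--Carath\'eodory metric. We abbreviate
$x\diamond y$ to $xy$; the identity is $0$. Balls $B=B(x,r)$ are open
$d$-balls, $r(B)=r$, and $\lambda B=B(x,\lambda r)$. We need the following
basic facts, for which see \cite{BLU}.
\begin{itemize}
\item[(G1)] Lebesgue measure is left and right invariant. The metric $d$ is left
invariant and induces the Euclidean topology, its balls are relatively compact,
and $|B(x,r)|=c_d\,r^Q$.
\item[(G2)] If $d(x,y)<r$, there is an absolutely continuous curve
$\gamma:[0,r]\to\rn$ from $x$ to $y$ with
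$d(\gamma(s),\gamma(s'))\le|s-s'|$ and
$\dot\gamma=\sum_jc_jX_j(\gamma)$ a.e., where $|c_j(s)|\le1$.
\item[(G3)] Each $X_j$ is left invariant and $\delta_\lambda$-homogeneous of
degree one.
\end{itemize}

The degree $|\alpha|_\cg$ of a monomial is defined by
$(\delta_\lambda x)^\alpha=\lambda^{|\alpha|_\cg}x^\alpha$, and the degree of a
polynomial is the largest degree of its monomials. For a word
$I=(j_1,\dots,j_l)$ of length $|I|=l\ge0$ in the letters $1,\dots,n_1$, put
\[
X_If=X_{j_1}\cdots X_{j_l}f,\qquad \X^lf=(X_If)_{|I|=l},\qquad
|\X^lf|=\sum_{|I|=l}|X_If|.
\]

We write $g_B$ for the mean of $g$ over $B$, and
\[
\av{g}{s,B}=\Big(\frac1{|B|}\int_B|g|^s\,dx\Big)^{1/s},\qquad
\av{g}{B}=\av{g}{1,B}.
\]
Since balls of equal radius have equal measure, Fubini's theorem gives
\begin{equation}\label{fubini}
\int f(x)\av{g}{B(x,r)}\,dx=\int\av{f}{B(x,r)}\,g(x)\,dx,\qquad f,g\ge0.
\end{equation}

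The two results that we quote hold in any doubling metric measure space
\cite[Chapters 1 and 2]{He}. By Vitali's lemma, a family of balls of bounded
radii has a countable disjoint subfamily $\{E_j\}$ such that each ball of the
family meets some $E_j$ of at least half its radius. By the maximal theorem,
$Mg(x)=\sup_{B\ni x}\av{g}{B}$ is bounded on $L^s$ for $s>1$.

\subsection{Main results}

Throughout, $m$ and $k$ are positive integers with $k\le mQ$, and
\[
1<p_1,\dots,p_m<\infty,\qquad \frac1p=\sum_{i=1}^m\frac1{p_i},\qquad
p\le q<\infty,\qquad t>1.
\]
Implicit constants depend only on these numbers and on $\cg$ and $\X$. Given
weights $u,v_1,\dots,v_m$ (nonnegative measurable functions, finite a.e.), set
\[
w_0=u,\quad b_0=\begin{cases}qt,&q>1,\\ q,&q\le1,\end{cases}
\qquad w_i=v_i^{-1},\quad b_i=tp_i'\quad(1\le i\le m).
\]
We assume that, for some $A<\infty$ and all balls $B$,
\begin{equation}\label{bump}
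W(B):=r(B)^k\prod_{i=0}^m\av{w_i}{b_i,B}\le A\,|B|^{1/p-1/q}.
\end{equation}
As $|B|=c_d\,r(B)^Q$, this is the hypothesis of \cite[Theorem 1]{MN}, with its
two cases written together. If $u=0$ a.e., there is nothing to prove, so we
exclude this case. Then \eqref{bump} for large balls shows that each
$w_i^{b_i}$ is locally integrable; in particular $v_i>0$ a.e.

\begin{theor}[Poincar\'e inequality, {\cite[Theorem 1]{MN}}]\label{main}
Assume \eqref{bump}. For every ball $B$ and all
$f_1,\dots,f_m\in C^k(\overline B)$ there is a polynomial $P$ of degree less
than $k$ such that
\begin{equation}\label{poincare}
\Big\|\Big(\prod_{i=1}^mf_i-P\Big)u\Big\|_{L^q(B)}\lesssim
A\sum_{|I_1|+\dots+|I_m|=k}\ \prod_{i=1}^m\|(X_{I_i}f_i)\,v_i\|_{L^{p_i}(B)}.
\end{equation}
\end{theor}

The two companion results of \cite{MN} will take only a few more lines.

\begin{theor}[Sobolev inequality, {\cite[Theorem 2]{MN}}]\label{sob}
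Assume \eqref{bump}. If $f_1,\dots,f_m\in C^k_c(\rn)$, then \eqref{poincare}
holds with $P=0$ and with $\rn$ in place of $B$.
\end{theor}

\begin{theor}[Sub-Laplacian version, {\cite[Theorem 3]{MN}}]\label{sob2}
Assume \eqref{bump} with $k=2$, and let $\mathcal L=\sum_jX_j^2$. If
$f_1,\dots,f_m\in C^2_c(\rn)$, then
\[
\Big\|u\prod_{i=1}^mf_i\Big\|_{L^q}\lesssim
A\sum_{i=1}^m\|(\mathcal Lf_i)\,v_i\|_{L^{p_i}}\prod_{j\ne i}\|f_jv_j\|_{L^{p_j}}.
\]
\end{theor}

\begin{remark}
In \cite{MN} the derivatives are written as
$X_1^{\alpha_1}\cdots X_{n_1}^{\alpha_{n_1}}$. This notation must be understood
to include every ordering of the factors, as in \eqref{poincare}. The
distinction is immaterial if $k=1$ or if $\cg$ is abelian, but in general the
inequality is false with one fixed ordering. In the first Heisenberg group,
with $X=\partial_x+2y\partial_s$ and $Y=\partial_y-2x\partial_s$, the function
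$f=s+2xy$ has $Xf=4y$ and $Yf=0$. Thus $X^2f=XYf=Y^2f=0$, although $f$ is not a
polynomial of degree less than $2$. Yet \eqref{bump} holds for $m=1$, $k=2$,
$p=4/3$, $q=4$ and $u=v_1=1$.
\end{remark}

\begin{remark}\label{endpoint}
Unless $u=0$ a.e., condition \eqref{bump} forces $k<mQ$. Indeed, for some $c>0$
and all large $R$ we have $W(B(0,R))\ge c\,R^{k-Q\sum_{i=0}^m1/b_i}$, so that
\[
\frac kQ\le\frac1p-\frac1q+\sum_{i=0}^m\frac1{b_i}
<\frac1p+\sum_{i=1}^m\frac1{p_i'}=m.
\]
This will be used only for Theorem~\ref{sob2}.
\end{remark}

\section{Proofs of Theorems \ref{main}, \ref{sob} and \ref{sob2}}
\label{sec:proofs}

For measurable $g_1,\dots,g_m\ge0$, define
\[
T(g_1,\dots,g_m)(x)=\sum_{r\in\dy}r^k\prod_{i=1}^m\av{g_i}{B(x,r)},
\]
where $\dy=\{2^j:j\in\mathbb Z\}$. This is the multilinear fractional integral
of order $k$, decomposed by scales. We first bound $T$ and then show that it
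controls $\prod_if_i-P$ pointwise.

\subsection{A weighted bound for multilinear fractional integrals}

Put
\[
\theta=\min(1,q),\qquad \beta=1+\theta\Big(\frac1p-\frac1q\Big)\ge1,
\]
and define a measure $\mu$ on $\rn\times\dy$ by
\[
\int\Phi\,d\mu=\sum_{r\in\dy}\int_{\rn}\Phi(x,r)\,W(B(x,r))^\theta\,dx.
\]
For a ball $B$, let $\widehat B=\{(x,r)\in B\times\dy:r\le r(B)\}$.

\begin{lemma}[Carleson condition]\label{packing}
For every ball $B$, $\mu(\widehat B)\lesssim A^\theta|B|^\beta$.
\end{lemma}

\begin{proof}
Let $R=r(B)$ and $N=A|B|^{1/p-1/q}$. Fix $r\le R$ and write
$W_r(x)=W(B(x,r))$. Since $p\le q$, \eqref{bump} gives $W_r\le N$ everywhere.

On average $W_r$ is much smaller. Define $\eta$ by
$1/\eta=1+\sum_{i=0}^m1/b_i$, so that $\eta<\min(1,b_0)=\theta$. By
\eqref{fubini}, $\int_B\av{w_i}{b_i,B(x,r)}^{b_i}\,dx\le\int_{2B}w_i^{b_i}\,dx$.
H\"older's inequality on $B$ therefore yields
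\[
\av{W_r}{\eta,B}\lesssim r^k\prod_{i=0}^m\av{w_i}{b_i,2B}
=\Big(\frac r{2R}\Big)^kW(2B)\lesssim\Big(\frac rR\Big)^kN.
\]
Combining the two bounds,
\[
\int_BW_r^\theta\,dx\le N^{\theta-\eta}\int_BW_r^\eta\,dx
\lesssim\Big(\frac rR\Big)^{k\eta}N^\theta|B|
=\Big(\frac rR\Big)^{k\eta}A^\theta|B|^\beta.
\]
Now sum over $r\in\dy$ with $r\le R$.
\end{proof}

\begin{lemma}[Carleson embedding]\label{embedding}
If $0<\sigma<1$ and $0\le\phi\in L^1$, then
\[
\int\av{\phi}{\sigma,B(x,r)}^\beta\,d\mu(x,r)\lesssim
A^\theta\|\phi\|_{L^1}^\beta.
\]
\end{lemma}

\begin{proof}
Let $\phi^*=M(\phi^\sigma)^{1/\sigma}$. The maximal theorem on $L^{1/\sigma}$
gives $\|\phi^*\|_{L^1}\lesssim\|\phi\|_{L^1}$. For $\lambda>0$, let
$\Omega_\lambda=\{(x,r):\av{\phi}{\sigma,B(x,r)}>\lambda\}$. If
$(x,r)\in\Omega_\lambda$, then $B(x,r)\subset\{\phi^*>\lambda\}$, and
$|B(x,r)|\le\|\phi\|_{L^1}/\lambda$ by Jensen's inequality. Vitali's lemma
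selects from these balls disjoint ones $E_j$ with
$\Omega_\lambda\subset\bigcup_j\widehat{3E_j}$. By Lemma~\ref{packing},
\[
\mu(\Omega_\lambda)\lesssim A^\theta\sum_j|E_j|^\beta
\le A^\theta\Big(\frac{\|\phi\|_{L^1}}\lambda\Big)^{\beta-1}|\{\phi^*>\lambda\}|.
\]
Multiply by $\beta\lambda^{\beta-1}$ and integrate over $\lambda>0$.
\end{proof}

\begin{prop}\label{weighted}
Under \eqref{bump},
$\displaystyle\|u\,T(g_1,\dots,g_m)\|_{L^q}\lesssim
A\prod_{i=1}^m\|g_iv_i\|_{L^{p_i}}$.
\end{prop}

\begin{proof}
We may assume that $\|g_iv_i\|_{L^{p_i}}=1$ for each $i$. It suffices to show
that
\[
J:=\int u^\theta\,T(g_1,\dots,g_m)^\theta\,h\,dx\lesssim A^\theta,
\]
where $h=1$ if $q\le1$, while $h\ge0$ is arbitrary with $\|h\|_{L^{q'}}=1$ if
$q>1$. Set
\[
\phi=\sum_{i=1}^m(g_iv_i)^{p_i}+h^{q'},\qquad
\sigma=\max\Big\{\frac{b_1'}{p_1},\dots,\frac{b_m'}{p_m},\frac{b_0'}{q'}\Big\},
\]
omitting the terms that involve $q'$ when $q\le1$. Then
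$\|\phi\|_{L^1}\le m+1$, and $\sigma<1$ because $t>1$. On any ball $E$,
H\"older's inequality gives
\[
\av{g_i}{E}\le\av{w_i}{b_i,E}\,\av{\phi}{\sigma,E}^{1/p_i},\qquad
\av{u^\theta h}{E}\le\av{w_0}{b_0,E}^\theta\,\av{\phi}{\sigma,E}^{1-\theta/q},
\]
the second relation being an identity when $q\le1$. Hence
\begin{equation}\label{oneball}
\av{u^\theta h}{E}\Big(r(E)^k\prod_{i=1}^m\av{g_i}{E}\Big)^\theta
\le W(E)^\theta\,\av{\phi}{\sigma,E}^\beta.
\end{equation}

Let $G_r(x)=\big(r^k\prod_i\av{g_i}{B(x,r)}\big)^\theta$. If $y\in B(x,r)$,
then $B(x,r)\subset B(y,2r)$ and so $G_r(x)\lesssim G_{2r}(y)$. Thus
$G_r(x)\lesssim\av{G_{2r}}{B(x,r)}$. Using first $\theta\le1$, then
\eqref{fubini}, and then \eqref{oneball} with $E=B(x,2r)$, we obtain
\begin{align*}
J\le\sum_{r\in\dy}\int u^\theta h\,G_r\,dx
&\lesssim\sum_{r\in\dy}\int\av{u^\theta h}{B(x,2r)}\,G_{2r}(x)\,dx\\
&\le\int\av{\phi}{\sigma,B(x,r)}^\beta\,d\mu(x,r).
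\end{align*}
Lemma~\ref{embedding} completes the proof.
\end{proof}

\subsection{Higher-order representation formulas}

Lemma~\ref{poly} and Proposition~\ref{rep} below use no property of the metric
other than (G1) and (G2). This will let us apply them on a product of groups.

\begin{lemma}\label{poly}
If $F$ is $C^k$ near the closure of a ball $B_0$, there is a polynomial $P$ of
degree less than $k$ such that $X_I(F-P)$ has mean zero on $B_0$ whenever
$|I|<k$. Moreover, $\X^kP=0$.
\end{lemma}

\begin{proof}
The function $\X^lx^\alpha$ is smooth and homogeneous of degree
$|\alpha|_\cg-l$. It is therefore identically zero if $|\alpha|_\cg<l$,
constant if $|\alpha|_\cg=l$, and zero at the origin if $|\alpha|_\cg>l$. The
first case gives the last assertion.

For $l<k$, let $V_l$ be the span of the constant vectors $\X^lx^\alpha$ with
$|\alpha|_\cg=l$. If $f$ is $C^l$ near $0$, replacing $f$ by its Euclidean
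Taylor polynomial of order $l$ does not change $\X^lf(0)$; hence
$\X^lf(0)\in V_l$. Taking $f(z)=F(yz)$ shows that $\X^lF(y)\in V_l$ for all
$y\in B_0$, so the mean of $\X^lF$ on $B_0$ lies in $V_l$. We can thus make this
mean zero by subtracting from $F$ a homogeneous polynomial of degree $l$, which
does not affect derivatives of order greater than $l$. Do this successively for
$l=k-1,\dots,0$.
\end{proof}

From now on $\varepsilon=3^{-k-1}$.

\begin{prop}\label{rep}
Let $B$ be a ball and $F\in C^k(B)$. If $X_IF$ has mean zero on $\varepsilon B$
whenever $|I|<k$, then
\[
|F(x)|\lesssim\sum_{r\in\dy}r^k\av{\chi_B\,\X^kF}{B(x,r)},\qquad x\in B.
\]
\end{prop}

\begin{proof}
We first show that, if $h\in C^1(B)$ and $E$ is a ball of radius $r$ with
$3E\subset B$, then
\begin{equation}\label{weakP}
\av{h-h_E}{E}\lesssim r\,\av{\X h}{3E}.
\end{equation}
For $z\in B(0,2r)$, take a curve $\gamma:[0,2r]\to\rn$ from $0$ to $z$ as in
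(G2). If $y\in E$, the curve $y\gamma$ stays in $3E$. Left invariance of the
$X_j$ and right invariance of the measure give
\[
\int_E|h(yz)-h(y)|\,dy\le\int_0^{2r}\!\!\int_E|\X h|(y\gamma(s))\,dy\,ds
\le2r\int_{3E}|\X h|\,dy.
\]
Since $E\subset yB(0,2r)$ for $y\in E$, integrating in $z$ and dividing by
$|E|^2$ proves \eqref{weakP}.

Now let $B=B(x_0,R)$ and $x\in B$. Take $\gamma:[0,R]\to\rn$ from $x$ to $x_0$
as in (G2), and put
\[
s_j=(1-\varepsilon)^jR,\qquad B_j=B(\gamma(s_j),\varepsilon s_j),\qquad j\ge0.
\]
Then $B_0=\varepsilon B$, and the triangle inequality gives
\begin{equation}\label{chain}
B_{j+1}\subset2B_j,\qquad
3^{k+1}B_j=B(\gamma(s_j),s_j)\subset B\cap B(x,2s_j).
\end{equation}
Let $3\le\lambda\le3^k$. The balls $B_i$ and $B_{i+1}$ lie in $\lambda B_i$ and
have measure comparable to it, so \eqref{weakP} with $E=\lambda B_i$ implies
\[
|h_{B_{i+1}}-h_{B_i}|+\av{h-h_{B_i}}{\lambda B_i}
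\lesssim s_i\av{\X h}{3\lambda B_i}.
\]
When $h_{B_0}=0$, telescoping yields
$\av{h}{\lambda B_j}\lesssim\sum_{i\le j}s_i\av{\X h}{3\lambda B_i}$. Apply this
to $h=X_IF$ with $|I|=l<k$ and $\lambda=3^{l+1}$, and sum over $I$. With
$a_{l,j}=\av{\X^lF}{3^{l+1}B_j}$, the result is
\begin{equation}\label{step}
a_{l,j}\lesssim\sum_{i\le j}s_i\,a_{l+1,i},\qquad0\le l<k.
\end{equation}

Set $S_l=\sum_{j\ge0}s_j^l\,a_{l,j}$. By \eqref{chain} and continuity,
$a_{0,j}\to|F(x)|$ as $j\to\infty$, so \eqref{step} gives $|F(x)|\lesssim S_1$.
For $1\le l<k$, we insert \eqref{step} in $S_l$ and reverse the order of
summation:
\[
S_l\lesssim\sum_{i\ge0}s_i\,a_{l+1,i}\sum_{j\ge i}s_j^l\lesssim S_{l+1}.
\]
Consequently $|F(x)|\lesssim S_k$. Finally, choose $r_j\in\dy$ with
$2s_j\le r_j<4s_j$. By \eqref{chain},
$s_j^k\,a_{k,j}\lesssim r_j^k\av{\chi_B\X^kF}{B(x,r_j)}$, and each element of
$\dy$ occurs among the $r_j$ a number of times bounded in terms of $k$.
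\end{proof}

\begin{corollary}\label{multirep}
For every ball $B$ and all $f_1,\dots,f_m\in C^k(B)$ there is a polynomial $P$
of degree less than $k$ such that, on $B$,
\[
\Big|\prod_{i=1}^mf_i-P\Big|\lesssim\sum_{|I_1|+\dots+|I_m|=k}
T\big(\chi_B|X_{I_1}f_1|,\dots,\chi_B|X_{I_m}f_m|\big).
\]
If $f_1$ vanishes on $\varepsilon B$, one may take $P=0$.
\end{corollary}

\begin{proof}
The product $\cg^m$ is a Carnot group whose generators are the $X_j$ acting in
each of the $m$ variables. The metric $\max_id(x_i,y_i)$ satisfies (G1), with
$mQ$ in place of $Q$, and (G2), by choosing a curve in each factor. Its balls
are the products of $m$ balls of equal radius.

Let $F(y_1,\dots,y_m)=\prod_if_i(y_i)$ on the ball $B^m$, and let $\widetilde P$
be given by Lemma~\ref{poly} for $F$ and $(\varepsilon B)^m$. If $f_1$ vanishes
on $\varepsilon B$, then $\widetilde P=0$ will do. A word of length $k$ applied
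to $F-\widetilde P$ produces a function $\prod_iX_{I_i}f_i(y_i)$ with
$\sum_i|I_i|=k$, and the average of $\prod_i(\chi_B|X_{I_i}f_i|)(y_i)$ over
$B(x,r)^m$ is $\prod_i\av{\chi_BX_{I_i}f_i}{B(x,r)}$. Proposition~\ref{rep},
applied to $F-\widetilde P$ at the point $(x,\dots,x)$, is therefore the desired
estimate with $P(x)=\widetilde P(x,\dots,x)$. Restriction to the diagonal
preserves the degree of each monomial, so $P$ has degree less than $k$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Multiply the estimate of Corollary~\ref{multirep} by $u$, take the $L^q(B)$
(quasi-)norm, and apply Proposition~\ref{weighted} to each of the finitely many
terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sob}]
Let the $f_i$ be supported in $B(0,\rho)$, choose $x_0$ with $d(0,x_0)=2\rho$,
and let $B=B(x_0,3\rho)$. Then $B$ contains the supports and $\varepsilon B$
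misses them, so the preceding proof applies with $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sob2}]
Here we argue as in \cite{MN}. By Remark~\ref{endpoint}, $mQ>2$. By Folland's
theorem \cite{F}, the sub-Laplacian $\widetilde{\mathcal L}$ of $\cg^m$ then has
a fundamental solution that is smooth off the origin and homogeneous of degree
$2-mQ$. Hence
\[
|F(x,\dots,x)|\lesssim\int_{\mathbb R^{nm}}
\frac{|\widetilde{\mathcal L}F(\vec y)|}{(\max_id(x,y_i))^{mQ-2}}\,d\vec y
\lesssim\sum_{r\in\dy}r^2\av{\widetilde{\mathcal L}F}{B(x,r)^m}.
\]
The first inequality holds for $F\in C_c^\infty$ and extends to $C_c^2$ by
approximation; the second follows by splitting into annuli. For
$F(\vec y)=\prod_if_i(y_i)$, the right side is at most
$\sum_iT(|f_1|,\dots,|\mathcal Lf_i|,\dots,|f_m|)(x)$, and
Proposition~\ref{weighted} applies.
\end{proof}

\section{An application to Campanato--Morrey spaces}\label{sec:leib}

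For $\lambda>0$, the weighted Morrey and Campanato norms used in \cite{MN} are
\begin{align*}
\|f\|_{L^{p,\lambda}(w)}&=\sup_B|B|^{-\lambda/(Qp)}\|fw\|_{L^p(B)},\\
\|f\|_{\mathcal L_k^{p,\lambda}(w)}&=\sup_B\,\inf_{\deg P<k}
|B|^{-\lambda/(Qp)}\|(f-P)w\|_{L^p(B)}.
\end{align*}

\begin{theor}[Leibniz-type rule, {\cite[Theorem 5]{MN}}]
Assume \eqref{bump} with $m=2$, and let $\lambda,\lambda_1,\lambda_2>0$ satisfy
$\lambda/q=\lambda_1/p_1+\lambda_2/p_2$. Then, for $f,g\in C^k(\rn)$,
\[
\|fg\|_{\mathcal L_k^{q,\lambda}(u)}\lesssim A\sum_{|I_1|+|I_2|=k}
\|X_{I_1}f\|_{L^{p_1,\lambda_1}(v_1)}\|X_{I_2}g\|_{L^{p_2,\lambda_2}(v_2)}.
\]
\end{theor}

\begin{proof}
Divide \eqref{poincare} by
$|B|^{\lambda/(Qq)}=|B|^{\lambda_1/(Qp_1)}|B|^{\lambda_2/(Qp_2)}$ and take the
supremum over $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLU} A. Bonfiglioli, E. Lanconelli and F. Uguzzoni,
\emph{Stratified Lie groups and potential theory for their sub-Laplacians},
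Springer, Berlin, 2007.

\bibitem{CU} D. Cruz-Uribe,
\emph{Two weight norm inequalities for fractional integral operators and
commutators}, arXiv:1412.4157.

\bibitem{D} P. L. Duren, \emph{Extension of a theorem of Carleson},
Bull. Amer. Math. Soc. \textbf{75} (1969), 143--146.

\bibitem{F} G. B. Folland,
\emph{Subelliptic estimates and function spaces on nilpotent Lie groups},
Ark. Mat. \textbf{13} (1975), 161--207.

\bibitem{FS} G. B. Folland and E. M. Stein,
\emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

\bibitem{FLW} B. Franchi, G. Lu and R. L. Wheeden,
\emph{A relationship between Poincar\'e-type inequalities and representation
formulas in spaces of homogeneous type},
Internat. Math. Res. Notices (1996), no.~1, 1--14.

\bibitem{HK} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e},
Mem. Amer. Math. Soc. \textbf{145} (2000), no.~688.

\bibitem{Ha} N. Hatano,
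\emph{Generalization for Poincar\'e--Sobolev inequalities with local weights},
arXiv:2608.15453.

\bibitem{HKST} N. Hatano, R. Kawasumi, H. Saito and H. Tanaka,
\emph{Multilinear embedding theorem for fractional sparse operators},
arXiv:2604.17783.

\bibitem{He} J. Heinonen, \emph{Lectures on analysis on metric spaces},
Springer, New York, 2001.

\bibitem{Ho} L. H\"ormander,
\emph{$L^p$ estimates for (pluri-)subharmonic functions},
Math. Scand. \textbf{20} (1967), 65--78.

\bibitem{L} G. Lu,
\emph{Local and global interpolation inequalities on the Folland--Stein Sobolev
spaces and polynomials on stratified groups},
Math. Res. Lett. \textbf{4} (1997), 777--790.

\bibitem{LW00} G. Lu and R. L. Wheeden,
\emph{High order representation formulas and embedding theorems on stratified
groups and generalizations}, Studia Math. \textbf{142} (2000), 101--133.

\bibitem{LW04} G. Lu and R. L. Wheeden,
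\emph{Simultaneous representation and approximation formulas and high-order
Sobolev embedding theorems on stratified groups},
Constr. Approx. \textbf{20} (2004), 647--668.

\bibitem{MMN} D. Maldonado, K. Moen and V. Naibo,
\emph{Weighted multilinear Poincar\'e inequalities for vector fields of
H\"ormander type}, arXiv:0909.1339.

\bibitem{M} K. Moen,
\emph{Weighted inequalities for multilinear fractional integral operators},
Collect. Math. \textbf{60} (2009), 213--238.

\bibitem{MN} K. Moen and V. Naibo,
\emph{Higher-order multilinear Poincar\'e and Sobolev inequalities in Carnot
groups}, arXiv:1008.0414.

\bibitem{P} C. P\'erez,
\emph{Two weighted inequalities for potential and fractional type maximal
operators}, Indiana Univ. Math. J. \textbf{43} (1994), 663--683.

\bibitem{SW} E. Sawyer and R. L. Wheeden,
\emph{Weighted inequalities for fractional integrals on Euclidean and
homogeneous spaces}, Amer. J. Math. \textbf{114} (1992), 813--874.

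\bibitem{T} K. Tachizawa, \emph{On weighted dyadic Carleson's inequalities},
J. Inequal. Appl. \textbf{6} (2001), 415--433.

\bibitem{V} N. Th. Varopoulos,
\emph{Fonctions harmoniques sur les groupes de Lie},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{304} (1987), 519--521.

\end{thebibliography}

\end{document}
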